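\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\Sd}{\mathbb S^d}
\newcommand{\mO}{\mathcal O}
\newcommand{\mV}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\tr}{tr}

\title{Cold posteriors and overparametrisation in Bayesian neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian neural networks are often found to predict better when the posterior density is raised to a power $\beta>1$. We prove that this \emph{cold posterior effect} occurs at the level of convergence rates, with a correctly specified likelihood and exact inference, and we determine how cold the posterior has to be. The setting is regression in Gaussian white noise of level $n^{-1/2}$ on a domain of $\R^d$, with a ReLU network having one hidden layer of width $N$ and independent Gaussian weights. The truth lies in the unit ball of the variation (Barron) space. When $N/\beta$ exceeds $n^{d/(2d+3)}$ by a logarithmic factor, the best squared $L^2$-rate of the posterior, and of its mean, is of exact order
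\[
n^{-1}\min\big\{(nN/\beta)^{\frac d{3d+3}},\ n^{\frac d{d+3}}\big\}.
\]
The lower bound holds simultaneously for all prior variances below an explicit ceiling, and so covers data-driven choices. For $N\ge n$ this range contains the standard scaling and every smaller one. Hence the Bayes posterior of an overparametrised network is polynomially suboptimal, and tempering restores the minimax rate precisely when $\beta\gtrsim Nn^{-d/(2d+3)}$, up to logarithms.
\end{abstract}

\tableofcontents

\section{Introduction}

The most common prior for a neural network takes the weights to be independent and Gaussian, and the networks used in practice are much wider than approximation theory requires. Wenzel et al.\ \cite{W20} observed that predictions from such models can improve markedly if the posterior density is replaced by its $\beta$-th power with $\beta>1$, and they asked why Bayes' rule should be beaten in this way. The answers proposed since include data augmentation \cite{I21}, a likelihood made incorrect by data curation \cite{A21}, underfitting \cite{Z24} and the choice of prior \cite{F22,COF26}. A basic mathematical question has remained open. \emph{Suppose that the likelihood is correct, the posterior is computed exactly and the prior variance is tuned. Can the Bayes posterior still converge more slowly than a cold one, and if so, which temperature is needed?}

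The frequentist theory of Bayesian networks has so far concentrated on priors for which near-minimax rates can be proved. With Gaussian weights, such rates are known when the size of the network is matched to the sample size or is itself given a prior \cite{KK25,NWA26}. For overparametrised networks they are known with heavy-tailed weights, mostly for fractional posteriors \cite{CE25,ACE26}. At zero temperature, least squares with weight decay or a norm constraint is nearly minimax over the variation space at any large width \cite{PN23,YZ24}. In the opposite direction, an infinitely wide network is a Gaussian process \cite{N96}. Agapiou and Wang \cite{AW24} showed that Gaussian process priors cannot contract faster than the linear minimax rate \cite{DJ98} over Besov bodies of $\ell^1$-type, whereas Laplace priors attain the true minimax rate; see \cite{GRS22} for compositional classes. These lower bounds do not apply at finite width, where the prior is neither Gaussian nor log-concave in function space.

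The interplay of width and temperature has been studied by other means. That they should enter through the ratio $N/\beta$ is implicit in mean-field theory \cite{MMN18}. Related limits are analysed through large deviations in \cite{PTZ26}, and with regard to learnability in \cite{VH26}. Heuristic scaling laws for the sample complexity of Bayesian networks are proposed in \cite{RDR25}, and tempered variational posteriors of wide linear networks are studied in \cite{ZR26}. To our knowledge, no earlier result gives matching upper and lower rates in terms of width or temperature, or separates the rate of a cold posterior from that of the tuned Bayes posterior.

\subsubsection*{Contributions}
We answer the question above for ReLU networks with one hidden layer, in every fixed dimension $d$, in the minimax sense over the unit ball $\mV$ of the variation space. Call $D=N/\beta$ the \emph{effective width}. Theorems \ref{thm:up} and \ref{thm:low} give the following best squared rates, for both the posterior and its mean. The first line and its boundary are understood up to logarithmic factors, and the other two rates are exact up to constants.
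\[
\begin{array}{lll}
D\le n^{\frac d{2d+3}}\le N: & n^{-\frac{d+3}{2d+3}} & \text{(the minimax rate)},\\[3pt]
n^{\frac d{2d+3}}\le D\le n^{\frac{2d}{d+3}}: & n^{-1}(nD)^{\frac d{3d+3}}, & \\[3pt]
D\ge n^{\frac{2d}{d+3}}: & n^{-\frac3{d+3}} & \text{(the linear minimax rate)}.
\end{array}
\]
Taking $\beta=1$ shows that any polynomial excess of width over $n^{d/(2d+3)}$ costs the Bayes posterior a polynomial factor. Cooling removes this loss, and the inverse temperature must grow in proportion to the width for it to do so. For example, let $d\ge4$ and $N=n$, and use the standard prior. Then the worst-case squared error of the Bayes posterior mean is at least of order $n^{-3/(d+3)}$, while that of the cold posterior mean with $\beta=\sqrt n$ is $O(n^{-1/2})$ (Corollary \ref{cor:std}).

The upper bound is stated in Section \ref{sec:up} and the lower bound in Section \ref{sec:low}. Both are proved in Section \ref{sec:proofs}, using properties of the prior established in Section \ref{sec:prior}. Appendix \ref{sec:app} contains the approximation theory.

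\subsubsection*{Proof ideas}
We start from the contrast between Gaussian and Laplace priors found in \cite{AW24}. A Gaussian prior acts as a linear smoother. A Laplace prior charges only an $\ell^1$-norm for a shift, and its concentration has a Gaussian level and an exponential level (see also \cite{ADH21}). The point here is that a Gaussian network has both characters at once. Given the hidden weights it is a Gaussian process. But the amplitude of each neuron is a product of Gaussian factors, and its moment generating function is a power of that of the Laplace law. This is the probabilistic form of the known link between weight decay and $\ell^1$-penalties \cite{NTS15}; compare \cite{V19}.

A few neurons can therefore build a localised feature at an $\ell^1$ price, provided that the output scale $\tau$ is large enough. Meanwhile the other neurons fluctuate thermally and form a linear smoother with about $(nD\tau^2)^{d/(d+3)}$ degrees of freedom, which fits noise unless $\tau$ is small enough. Balancing the two requirements gives the rate. A similar conflict over one scale parameter is known for the Bayesian lasso \cite{CSV15}. Cooling resolves it, since it shrinks the idle neurons and leaves the $\ell^1$ price unchanged.

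The posterior mean is not linear in the data, so the reduction of \cite{AW24} to linear minimax theory is not available. We work with the free energy, a convex function whose gradient is the posterior mean. We bound it from above by a two-level inequality, and from below by conditioning on the hidden layer.

\subsubsection*{Outlook}
Our results identify one mechanism that forces a cold posterior effect. They do not say how much of the effect seen in deep classifiers is due to it. Deeper networks, random designs and growing dimension are not treated. Nor are very diffuse priors, see Remark \ref{rem:range}.

\subsubsection*{Basic notation and function spaces}
Let $\mO\subset\R^d$, $d\ge1$, be bounded, open and nonempty, and set
\[
\kappa=3/d.
\]
The norm and inner product of $L^2=L^2(\mO)$ are $\|\cdot\|$ and $\ip\cdot\cdot$. The unit sphere $\Sd\subset\R^{d+1}$ carries the uniform probability measure $d\omega$, and $|z|_2$, $|z|_\infty$ denote the $L^2$- and supremum norms of a function $z$ on $\Sd$. For $x\in\mO$ and $w\in\R^{d+1}$ put $\tilde x=(x,1)$ and $\varphi_w(x)=\max(w\cdot\tilde x,0)$, so that the last coordinate of $w$ is the bias. The unit ball of the variation space \cite{B17} is
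\[
\mV=\Big\{\int_{\Sd}\varphi_\omega\,d\mu(\omega):\ \mu\text{ a signed measure with }|\mu|(\Sd)\le1\Big\}.
\]
The operator $K=\int\varphi_\omega\otimes\varphi_\omega\,d\omega$ on $L^2$ has eigenvalues $\lambda_i\simeq i^{-1-\kappa}$ (Lemma \ref{lem:kernel}). We write $e_i$ for its orthonormal eigenfunctions, $P_m$ for the projection onto $e_1,\dots,e_m$, and $P_m^\perp=I-P_m$. The constants $c,C>0$, and those implied by $\lesssim,\gtrsim,\simeq$, depend only on $\mO$. The same holds for the meaning of `$n$ large'. In particular none of these depends on the width, the temperature or the prior scale.

\section{Results for general width and temperature}\label{sec:up}

\subsection{Regression model and tempered network posteriors}
For an unknown $f_0\in L^2$ we observe
\[
Y=f_0+n^{-1/2}\,\W,
\]
where $\W$ is Gaussian white noise indexed by $L^2$. The law of $Y$ is $\PP_{f_0}$, and $n$ plays the role of the sample size. We use a version of the noise for which $\omega\mapsto\ip\W{\varphi_\omega}$ is continuous.

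\begin{defin}[Tempered posterior]
For a width $N\ge1$ and a scale $\tau>0$, let
\[
f_\theta=\tau\sum_{j=1}^Na_j\varphi_{w_j},\qquad \theta=(a_j,w_j)_{j\le N}\in\R^{N(d+2)},
\]
and give $\theta$ the standard Gaussian prior. The posterior at inverse temperature $\beta\ge1$ is
\[
d\Pi_{\tau,\beta}(\theta|Y)\ \propto\ \exp\Big(\beta\Big[n\ip Y{f_\theta}-\frac n2\|f_\theta\|^2-\frac12|\theta|^2\Big]\Big)d\theta ,
\]
and its mean is $\bar f_{\tau,\beta}=\int f_\theta\,d\Pi_{\tau,\beta}(\theta|Y)$. The effective width is $D=N/\beta$.
\end{defin}

Both objects are almost surely well defined for all $\tau$ and $\beta$, see Section \ref{sec:free}. The Bayes posterior is the case $\beta=1$, and $\beta>1$ gives the cold posterior of \cite{W20}. By homogeneity of the ReLU, any choice of variances for the two layers amounts to a choice of $\tau$. The standard scaling is $\tau=N^{-1/2}$.

\subsection{Posterior contraction rates}
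Define
\begin{equation}\label{eq:rate}
k(n,D)=\min\big\{(nD)^{\frac1{3+\kappa}},\ n^{\frac1{1+\kappa}}\big\},\qquad \delta_{n,D}^2=\frac{k(n,D)}n .
\end{equation}
Here $\frac1{3+\kappa}=\frac d{3d+3}$ and $\frac1{1+\kappa}=\frac d{d+3}$, and below $\frac1{2+\kappa}=\frac d{2d+3}$.

\begin{thm}[Upper bound]\label{thm:up}
Let $n$ be large, $N\ge n^{1/(2+\kappa)}$ and $\beta\ge1$. Let $k$ satisfy
\begin{equation}\label{eq:k}
\max\big\{k(n,D),\ n^{\frac1{2+\kappa}}\log n\big\}\le k\le n^{\frac1{1+\kappa}},
\end{equation}
and set $\tau=\min(k^{-1},D^{-1/2})$. Then for every $f_0\in\mV$, with $\PP_{f_0}$-probability at least $1-C/k$,
\[
\|\bar f_{\tau,\beta}-f_0\|^2\le\frac{Ck}n\qquad\text{and}\qquad
\Pi_{\tau,\beta}\Big(\|f_\theta-f_0\|^2>\frac{Ck}n\,\Big|\,Y\Big)\le e^{-\beta k}.
\]
\end{thm}

The class $\mV$ contains the ellipsoid $\{\int\varphi_\omega v(\omega)d\omega:|v|_2\le1\}$, whose squared semi-axes are the $\lambda_i$. The usual lower bound for ellipsoids (see \cite[Chapter 6]{GN16}) then shows that no method has a squared rate faster than $n^{-(d+3)/(2d+3)}$ over $\mV$. Theorem \ref{thm:up} comes within a factor $\log n$ of this as soon as $D\lesssim n^{d/(2d+3)}$. The minimax exponent, and the slower exponent $3/(d+3)$ of linear estimators, were identified in \cite{PN23}.

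\section{Lower bounds and the cold posterior effect}\label{sec:low}

\subsection{A lower bound over all prior scales}
Call $\tau>0$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\tau^2\le c_0N^{\kappa}/n,
\end{equation}
where the constant $c_0=c_0(\mO)>0$ is fixed in Section \ref{sec:prooflow}. For $N\ge n$, this allows the prior variance of $f_\theta(x)$, which is of order $N\tau^2$, to be arbitrarily small and also to be as large as a multiple of $N^{3/d}$. The scale in Theorem \ref{thm:up} is admissible, since there $n\tau^2\le n/k^2\le N^\kappa/\log^2n$.

\begin{thm}[Lower bound]\label{thm:low}
Let $n$ be large, $\beta\ge1$, and suppose that
\begin{equation}\label{eq:D}
D=N/\beta\ \ge\ n^{\frac1{2+\kappa}}(\log n)^{d+5}.
\end{equation}
There exists $f_0\in\mV$, depending only on $n$ and $D$, such that with $\PP_{f_0}$-probability at least $1-C/k(n,D)$, simultaneously for all admissible $\tau$,
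\[
\|\bar f_{\tau,\beta}-f_0\|\ge c\,\delta_{n,D}\qquad\text{and}\qquad
\Pi_{\tau,\beta}\big(\|f_\theta-f_0\|\le c\,\delta_{n,D}\,\big|\,Y\big)\le e^{-c\beta n\delta_{n,D}^2}.
\]
\end{thm}

Since $d+5\ge3+\kappa$, condition \eqref{eq:D} permits the choice $k=k(n,D)$ in \eqref{eq:k}. The two theorems then match up to constants.

\subsection{How cold the posterior has to be}
Inserting powers of $n$ in the two theorems gives the following.

\begin{cor}[Critical temperature]\label{cor:cold}
Let $N=\lceil n^a\rceil$ and $\beta=n^t$, where $a>\frac d{2d+3}$ and $t\ge0$, and let $n\to\infty$.

\textbf{i)} If $t<a-\frac d{2d+3}$, then the best squared rate over $\mV$ among admissible scales, for the posterior and for its mean, is
\[
n^{-1+\min\{\frac{d(1+a-t)}{3d+3},\,\frac d{d+3}\}}.
\]
This is polynomially slower than the minimax rate. The Bayes posterior always falls under this case.

\textbf{ii)} If $t\ge a-\frac d{2d+3}$, then for some admissible scale the posterior and its mean attain the squared rate $n^{-\frac{d+3}{2d+3}}\log n$, uniformly over $\mV$.
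\end{cor}

The effect is also present for the standard prior, with no tuning at either temperature.

\begin{cor}[Standard prior]\label{cor:std}
Let $d\ge4$, $N=n$ and $\tau=N^{-1/2}$. Each of the following holds with probability tending to one.

\textbf{i)} If $f_0=0$, then $\|\bar f_{\tau,1}-f_0\|^2\ge cn^{-3/(d+3)}$.

\textbf{ii)} If $\beta\ge\sqrt n$, then $\|\bar f_{\tau,\beta}-f_0\|^2\le Cn^{-1/2}$. The convergence is uniform over $f_0\in\mV$.
\end{cor}

\subsection{Remarks}
\begin{rem}[Learning the scale]
The event in Theorem \ref{thm:low} does not depend on $\tau$. Both conclusions therefore hold for any admissible $\hat\tau(Y)$, such as an empirical Bayes choice. A hyperprior on admissible scales produces a mixture of the measures $\Pi_{\tau,\beta}(\cdot|Y)$, so the second conclusion holds for it too.
\end{rem}

\begin{rem}[Tempering only the likelihood]
Substituting $\theta=\sqrt\beta\,\theta'$ shows that tempering only the likelihood, at scale $\tau$, gives the same law of $f_\theta$ as $\Pi_{\beta\tau,\beta}(\cdot|Y)$. The theorems apply after this change of scale.
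\end{rem}

\begin{rem}[Diffuse priors]\label{rem:range}
Condition \eqref{eq:adm} keeps the number of directions that the network can fit below a fraction of $N$. We prove nothing beyond this range. A neuron vanishes on $\mO$ with positive prior probability, so it is conceivable that a very large $\tau$ acts as a model selection prior and behaves differently.
\end{rem}

\section{Proofs for Sections \ref{sec:up} and \ref{sec:low}}\label{sec:proofs}

\subsection{Rescaling and the free energy}\label{sec:free}
Put
\[
s=\sqrt n\,\tau,\qquad g=g_\theta=\sqrt n f_\theta,\qquad g_0=\sqrt nf_0,\qquad \bar g=\sqrt n\,\bar f_{\tau,\beta},\qquad y=g_0+\W,
\]
and let $\Pi_\beta=N(0,\beta^{-1}I)$ be the tempered prior of $\theta$. We use the quantities
\begin{equation}\label{eq:M}
M(u)=(Du)^{\frac1{1+\kappa}},\qquad M_0=M(s^2),\qquad M_1=s^{2/\kappa},\qquad\text{so that }\ M_0^{1+\kappa}=Ds^2=DM_1^\kappa .
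\end{equation}
One may think of $M_0$ and $M_1$ as the numbers of noise directions fitted by the Gaussian and by the $\ell^1$ part of the prior.

Write $\omega_j=w_j/|w_j|$. For $z\in C(\Sd)$ define $\ip z{g_\theta}=s\sum_ja_j|w_j|z(\omega_j)$. We identify $h\in L^2$ with the function $\omega\mapsto\ip h{\varphi_\omega}$, and likewise for $\W$ and $y$. The pairing then agrees with the usual one, and $|h|_2^2=\ip h{Kh}$. The \emph{free energy} is
\[
F(z)=\frac1\beta\log\int\exp\Big(\beta\ip zg-\frac\beta2\|g\|^2\Big)d\Pi_\beta .
\]
The symmetry $a\mapsto-a$ and Lemma \ref{lem:small} give
\begin{equation}\label{eq:F0}
F(z)\ge F(0),\qquad 0\ge F(0)\ge-CM_0/\beta .
\end{equation}
For $h\in L^2$ we have $\ip hg-\|g\|^2/2\le\|h\|^2/2$. So Lemma \ref{lem:two} gives
\begin{equation}\label{eq:Fup}
F(h+z)\le\tfrac12\|h\|^2+CM_0^{1+\kappa}|z|_2^2\qquad\text{whenever } s|z|_\infty\le\tfrac12 .
\end{equation}
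We also use the Gibbs inequality $\log\int e^Hd\Pi\ge\int H\,dQ-\KL(Q\|\Pi)$, in which equality holds for $dQ\propto e^Hd\Pi$.

We split the noise as $\W=P_m\W+z_m$, where $P_m\W\in L^2$ and $z_m(\omega)=\ip\W{P_m^\perp\varphi_\omega}$.

\begin{lem}\label{lem:noise}
For each $\ell\ge2$ there is an event $\Omega_\ell$ of probability at least $1-C/\ell$ on which, for all integers $m\ge\ell$,
\[
\|P_m\W\|^2\le2m,\qquad |z_m|_2^2\le Cm^{-\kappa},\qquad |z_m|_\infty^2\le Cm^{-\kappa}\log m .
\]
\end{lem}

\begin{proof}
For a given $m$, the first bound fails with probability at most $e^{-cm}$. If it holds for all $m\ge\ell$, the second follows by splitting $|z_m|_2^2=\sum_{i>m}\lambda_i\ip\W{e_i}^2$ into dyadic blocks. By Lemma \ref{lem:kernel}, the Gaussian process $z_m$ has variance at most $Cm^{-\kappa}$, and its canonical metric is at most $C|\omega-\omega'|$. Dudley's theorem gives $\E|z_m|_\infty\lesssim m^{-\kappa/2}\sqrt{\log m}$, and by Gaussian concentration the third bound fails with probability at most $m^{-2}$ \cite[Theorems 2.3.7 and 2.5.8]{GN16}. Now sum over $m\ge\ell$.
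\end{proof}

Almost surely some $\Omega_\ell$ occurs, and then for every $s$ there is an $m$ with $s|z_m|_\infty\le1/2$. Since
\[
\ip yg-\tfrac14\|g\|^2\le\|g_0+P_m\W\|^2+\ip{z_m}g,
\]
Lemma \ref{lem:two} shows that the posterior exists and integrates $\exp(\beta\|g\|^2/4)$.

\subsection{Proof of Theorem \ref{thm:up}}
We first check that
\begin{equation}\label{eq:cases}
M_0\le k,\qquad\text{and}\qquad k^{1+\kappa}=n\ \text{ if } D>k^2 .
\end{equation}
By \eqref{eq:k}, either $k^{3+\kappa}\ge nD$ or $k^{1+\kappa}=n$. If $D\le k^2$, then $M_0^{1+\kappa}=nD/k^2\le k^{1+\kappa}$ under both alternatives. If $D>k^2$, the first alternative would give $k^{1+\kappa}>n$. So the second holds, and $M_0^{1+\kappa}=n=k^{1+\kappa}$.

Write $\Delta=g-g_0$. Then
\begin{equation}\label{eq:ratio}
\int e^{\beta\|\Delta\|^2/4}\,d\Pi_{\tau,\beta}(\theta|Y)=
\frac{\int\exp\big(\beta\ip\W\Delta-\beta\|\Delta\|^2/4\big)d\Pi_\beta}{\int\exp\big(\beta\ip\W\Delta-\beta\|\Delta\|^2/2\big)d\Pi_\beta}.
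\end{equation}
Let $m=\lceil k\rceil$ and work on $\Omega_k$. In the numerator we use
\[
\ip\W\Delta-\tfrac14\|\Delta\|^2\le\|P_m\W\|^2-\ip\W{P_m^\perp g_0}+\ip{z_m}g .
\]
The first term is at most $2m$. By Lemma \ref{lem:kernel}, the second is centred Gaussian with variance at most $Cnk^{-\kappa}\le Ck^2/\log^2n$. It is thus at most $k$, outside an event of probability $C/k$. For the third, note that
\[
s^2|z_m|_\infty^2\lesssim nk^{-2-\kappa}\log n\le1/\log n .
\]
So Lemma \ref{lem:two} applies and gives $\log\int e^{\beta\ip{z_m}g}d\Pi_\beta\lesssim\beta M_0^{1+\kappa}k^{-\kappa}\le\beta k$. The numerator is therefore at most $e^{C\beta k}$.

For the denominator, apply the Gibbs inequality with the non-random measure $Q$ of Lemma \ref{lem:mass}. The logarithm of the denominator is at least $\beta\int\ip\W\Delta dQ-C\beta k$. The integral is centred with variance at most $\int\|\Delta\|^2dQ\lesssim k$, so it exceeds $-k$ with probability at least $1-C/k$.

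Hence \eqref{eq:ratio} is at most $e^{C\beta k}$. Jensen's inequality gives the first assertion, and Markov's inequality the second. \qed

\subsection{Proof of Theorem \ref{thm:low}}\label{sec:prooflow}
Let $c_1\in(0,1]$ be the constant of Lemma \ref{lem:small}. By \eqref{eq:M} and $D\le N$, we can fix $c_0$ in \eqref{eq:adm} so small that
\begin{equation}\label{eq:adm2}
M_*:=\max(M_0,M_1)\le c_1N\qquad\text{for every admissible }\tau .
\end{equation}
For $\rho,\ell>0$, we say that the posterior \emph{misses $g_0$ at level $(\rho,\ell)$} if
\[
\|\bar g-g_0\|\ge\rho\qquad\text{and}\qquad\Pi_{\tau,\beta}\big(\|g-g_0\|\le\rho\,\big|\,Y\big)\le e^{-\beta\ell}.
\]

\begin{lem}\label{lem:cert}
The posterior misses $g_0$ at level $(\rho,\ell)$ if there is an $h\in L^2$, possibly depending on the data, with
\begin{equation}\label{eq:cert}
F(y+h)-F(y)\le\ip h{g_0}-\rho\|h\|-\ell .
\end{equation}
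\end{lem}

\begin{proof}
The posterior expectation of $e^{\beta\ip hg}$ is $e^{\beta(F(y+h)-F(y))}$. By Jensen's inequality $\ip h{g_0-\bar g}\ge\rho\|h\|+\ell$, which gives the first claim. If $\|g-g_0\|\le\rho$, then $\ip hg\ge F(y+h)-F(y)+\ell$, and Markov's inequality gives the second.
\end{proof}

We treat large and small scales separately.

\begin{prop}[Large scales fit the noise]\label{prop:over}
There is a constant $A\ge2$ with the following property. Let $n$ be large, $n^{1/10}\le\ell\le n$, $D\ge\ell(\log n)^{2+1/\kappa}$ and $\|g_0\|^2\le\ell$. With probability at least $1-C/\ell$, for all admissible $\tau$ with $M_0\ge A\ell$, the posterior misses $g_0$ at level $(\sqrt\ell,\ell)$.
\end{prop}

\begin{proof}
We use the function $G$ and the operators $S_u$ of Section \ref{sec:prior}. Let $\mathcal U$ be the set of $u=(5/4)^j$, $j\in\mathbb Z$, with $\ell\le M(u)\le c_1N$. We work on the intersection of $\Omega_\ell$ with the event
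\[
\ip y{S_uy}\ge\tfrac12\tr S_u\quad\text{for all }u\in\mathcal U .
\]
By Lemmas \ref{lem:small} and \ref{lem:evidence}, the latter event fails with probability at most $\sum_{u\in\mathcal U}e^{-cM(u)}\lesssim1/\ell$. The same lemmas and $\beta\ge1$ give a constant $c_2>0$ such that, on this event,
\begin{equation}\label{eq:gain0}
F(y)\ge c_2M(u)-\frac{G(u)}\beta-\frac{d+1}2(r^2-1)D
\end{equation}
for all $u\in\mathcal U$, $r\ge1$ and $s>0$ with $u\le r^2s^2\le5u/4$. Given $r$ and $s$, such a $u$ exists whenever $2\ell\le M(r^2s^2)\le c_1N$, and it satisfies $M(u)\ge\frac45M(r^2s^2)$.

\medskip\noindent\textbf{Step 1: the gain from the full data.} We show that for a constant $c_3>0$ not depending on $A$,
\begin{equation}\label{eq:gain}
F(y)-F(0)\ge c_3M_* .
\end{equation}
Fix $\zeta\in(0,1]$ with $\frac{d+1}2\zeta\le\frac{c_2}5\zeta^{1/(1+\kappa)}$. Then fix $\Lambda\ge1/\zeta$ such that $G(u)/\Lambda\le c_2M(u)/2$ for all $u$, which is possible by Lemma \ref{lem:small}.

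Suppose first that $M_1\le\Lambda M_0$, and take $r=1$. As $G(u)\le G(s^2)=-\beta F(0)$, inequality \eqref{eq:gain0} gives $F(y)-F(0)\ge\frac45c_2M_0\ge\frac45c_2M_*/\Lambda$.

Suppose now that $M_1>\Lambda M_0$. Then $M_*=M_1$, and by \eqref{eq:adm2} and \eqref{eq:M},
\[
\beta=N/D\ge M_1/D=(M_1/M_0)^{1+\kappa}\ge\Lambda .
\]
Take $r^2=\zeta M_1/D\ge1$. Then $M(r^2s^2)=\zeta^{1/(1+\kappa)}M_1$ lies between $M_0$ and $c_1N$. By \eqref{eq:gain0} and $F(0)\le0$,
\[
F(y)-F(0)\ge\tfrac25c_2\zeta^{\frac1{1+\kappa}}M_1-\tfrac{d+1}2\zeta M_1\ge\tfrac15c_2\zeta^{\frac1{1+\kappa}}M_* .
\]
This proves \eqref{eq:gain}.

\medskip\noindent\textbf{Step 2: high frequencies contribute little.} For constants $p,L\ge1$ to be chosen, let
\[
M'=\max\big\{M_*,\ M_1(\log M_*)^{1/\kappa}\big\},\qquad m=\lceil LM'\rceil\ge\ell .
\]
Since $M_*\ge n^{1/10}$, we have $\log m\le2\log M_*$ for $n$ large. Hence
\[
s^2|z_m|_\infty^2\lesssim(M_1/m)^\kappa\log m\le2L^{-\kappa}.
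\]
If $L$ is large in terms of $p$, we may thus apply \eqref{eq:Fup} to $pz_m$. By convexity of $F$ and \eqref{eq:F0},
\[
F(z_m)-F(0)\le\frac{F(pz_m)-F(0)}p\le Cp\,M_0^{1+\kappa}m^{-\kappa}+\frac{CM_0}p\le C\Big(pL^{-\kappa}+\frac1p\Big)M_* .
\]
Choose first $p$ and then $L$ so that the right side is at most $c_3M_*/2$. Neither choice depends on $A$. Together with \eqref{eq:gain}, this gives $F(y)-F(z_m)\ge c_3M_*/2$.

\medskip\noindent\textbf{Step 3: conclusion.} Take $h=-(g_0+P_m\W)$, so that $y+h=z_m$ and $\|h\|\le3\sqrt m$. With $\rho=\sqrt\ell$, the right side of \eqref{eq:cert} is at least $-7\sqrt{\ell m}$. By Lemma \ref{lem:cert} it suffices to show that
\begin{equation}\label{eq:last}
M_*^2/m\ge(14/c_3)^2\,\ell .
\end{equation}
If $M'=M_*$, then $M_*^2/m\ge A\ell/(2L)$, and \eqref{eq:last} holds once $A$ is large enough.

Otherwise $M_1^\kappa\log M_*>M_*^\kappa$. Since $M_*^{1+\kappa}\ge DM_1^\kappa$, this implies $M_*\log M_*>D$. Also $M_*^2/m\ge M_*(\log M_*)^{-1/\kappa}/(2L)$. If $M_*\le n^2$, this is $\gtrsim D(\log n)^{-1-1/\kappa}\ge\ell\log n$. If $M_*>n^2$, it is $\gtrsim n^{3/2}\ge\ell\log n$. In both cases \eqref{eq:last} holds for $n$ large.
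\end{proof}

\begin{prop}[Small scales lose the signal]\label{prop:under}
Let $A$ be as in Proposition \ref{prop:over}. There is a constant $\eta\in(0,1]$ with the following property. Let $n$ be large, $\ell=\eta k(n,D)$ and $D\ge\ell\log^2n$, $D\ge1$. There is an $f_0\in\mV$, depending only on $n$ and $D$, such that $\|g_0\|^2\le\ell$ and such that on $\Omega_\ell$, for all $\tau$ with $M_0\le A\ell$, the posterior misses $g_0$ at level $(c\sqrt\ell,\ell)$.
\end{prop}

\begin{proof}
The constants $c,C$ in this proof do not depend on $\eta$, nor on the number $B\ge1$ introduced below. Let $f_0$ and $\psi$ be given by Lemma \ref{lem:spike} with $R=\lceil(C'n/\ell)^{1/\kappa}\rceil$, where the constant $C'\ge1$ is so large that $n\|f_0\|^2\le\ell$. Then $n\|\psi\|^2\simeq\ell$. Put
\[
h=B\sqrt n\,\psi,\qquad\rho=\sqrt n\,\|\psi\|/8\simeq\sqrt\ell .
\]
Lemma \ref{lem:spike} gives
\begin{equation}\label{eq:h}
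\ip h{g_0}-\rho\|h\|\ge\tfrac18Bn\|\psi\|^2\ge cB\ell,\qquad |h|_\infty^2\lesssim B^2\ell^2/n,\qquad|h|_2^2\lesssim B^2\ell R^{-1-\kappa}.
\end{equation}
Let $m=\lceil A\ell\rceil$ and write $y+h=(g_0+P_m\W)+(z_m+h)$. We have $s^2=M_0^{1+\kappa}/D\lesssim\ell^{1+\kappa}/D$. Using the two bounds on $k(n,D)$ contained in \eqref{eq:rate}, we find
\begin{align*}
s^2|z_m|_\infty^2&\lesssim\ell\log n/D\le1/\log n,\\
s^2|h|_\infty^2&\lesssim B^2\ell^{3+\kappa}/(nD)\le B^2\eta,\\
M_0^{1+\kappa}|h|_2^2&\lesssim B^2\ell\,(\ell/R)^{1+\kappa}\le B^2\ell\,(\ell^{1+\kappa}/n)^{(1+\kappa)/\kappa}\le B^2\eta\,\ell .
\end{align*}
Moreover $\|g_0+P_m\W\|^2\lesssim\ell$ and $M_0^{1+\kappa}|z_m|_2^2\lesssim\ell$. If $B^2\eta$ is below a small constant, then \eqref{eq:Fup} applies with $z=z_m+h$ and gives $F(y+h)\le C\ell$. By \eqref{eq:F0}, $F(y)\ge-C\ell$.

Now choose $B$ so large that the lower bound $cB\ell$ in \eqref{eq:h} exceeds $(2C+1)\ell$, and then choose $\eta$ small. Then \eqref{eq:cert} holds, and Lemma \ref{lem:cert} applies.
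\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Let $\ell=\eta k(n,D)$. Since $\kappa\le3$, condition \eqref{eq:D} gives $k(n,D)\ge n^{1/5}$, so $n^{1/10}\le\ell\le n$ for $n$ large. It also gives
\[
D/\ell\ge(D^{2+\kappa}/n)^{\frac1{3+\kappa}}\ge(\log n)^{2(d+5)/3}\ge(\log n)^{2+1/\kappa}.
\]
Take $f_0$ from Proposition \ref{prop:under}. Both propositions apply to it, and between them they cover all admissible $\tau$. Dividing by $\sqrt n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:std}]
Here $s=1$, so $\tau$ is admissible for $n$ large. For part \textbf{i)} we have $D=n$ and $M_0=n^{1/(1+\kappa)}$, and we apply Proposition \ref{prop:over} with $\ell=M_0/A$. For part \textbf{ii)} we have $D\le\sqrt n$ and $\kappa<1$. So $k=\sqrt n$ satisfies \eqref{eq:k}, and $\min(k^{-1},D^{-1/2})=N^{-1/2}$. Theorem \ref{thm:up} applies.
\end{proof}

\section{Concentration of Gaussian network priors}\label{sec:prior}

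We keep the notation of Section \ref{sec:free}. Under $\Pi_\beta$ the variables $a_j$, $|w_j|$ and $\omega_j$ are independent, $\omega_j$ is uniform on $\Sd$, and $\beta|w_j|^2$ is $\chi^2_{d+1}$.

The first lemma is a dual form, for networks, of the two-level concentration of Laplace priors used in \cite{ADH21,AW24}. It says that a linear functional has Gaussian exponential moments as long as it is small on each single neuron.

\begin{lem}[Two-level bound]\label{lem:two}
If $z\in C(\Sd)$ and $s|z|_\infty\le1/2$, then
\[
\log\int e^{\beta\ip zg}d\Pi_\beta\le C\beta M_0^{1+\kappa}|z|_2^2 .
\]
\end{lem}

\begin{proof}
For $|t|\le1/2$,
\[
\E e^{t\beta a_j|w_j|}=\E e^{t^2\beta|w_j|^2/2}=(1-t^2)^{-(d+1)/2}\le1+Ct^2 .
\]
Take $t=sz(\omega_j)$ and integrate over $\omega_j$. By independence the integral in the lemma is at most $(1+Cs^2|z|_2^2)^N$. Finally, $Ns^2=\beta M_0^{1+\kappa}$.
\end{proof}

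We next condition on the hidden weights $w=(w_j)_{j\le N}$. Let
\[
X_w=\sum_{j=1}^N\varphi_{w_j}\otimes\varphi_{w_j},\qquad S_{u,w}=uX_w(I+uX_w)^{-1}\quad(u>0),
\]
so that $\E X_w=(d+1)DK$. Integrating out the Gaussian output weights gives
\begin{equation}\label{eq:gauss}
e^{\beta F(z)}=\E\Big[\det(I+s^2X_w)^{-1/2}\exp\Big(\frac\beta2\ip z{S_{s^2,w}z}\Big)\Big].
\end{equation}
Here $\ip z{S_{u,w}z}$ stands for $u\,b^\top(I+u\Gamma)^{-1}b$, where $b_j=|w_j|z(\omega_j)$ and $\Gamma$ is the Gram matrix of the $\varphi_{w_j}$. It is non-decreasing in $u$. Define
\[
G(u)=-\log\E\det(I+uX_w)^{-1/2},
\]
so that $G(s^2)=-\beta F(0)$. Let $\nu_u$ be the law of $w$ with density $e^{G(u)}\det(I+uX_w)^{-1/2}$ relative to $\Pi_\beta$, and set
\[
S_u=\int S_{u,w}\,d\nu_u(w),\qquad\ip y{S_uy}=\int\ip y{S_{u,w}y}\,d\nu_u(w).
\]
The measure $\nu_u$ favours hidden layers that span few directions. The next lemma shows that it reduces their number by no more than a constant factor.

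\begin{lem}[Small balls and degrees of freedom]\label{lem:small}
For all $u>0$,
\[
G(u)\le\tfrac12\E\log\det(I+uX_w)\le CM(u).
\]
There is a constant $c_1\in(0,1]$ such that $\tr S_u\ge cM(u)$ whenever $1\le M(u)\le c_1N$.
\end{lem}

\begin{proof}
The first inequality is Jensen's. By concavity of $\log\det$ and Lemma \ref{lem:kernel},
\[
\E\log\det(I+uX_w)\le\sum_{i\ge1}\log\big(1+C(M(u)/i)^{1+\kappa}\big)\lesssim M(u).
\]
We claim the converse bound
\begin{equation}\label{eq:Glow}
G(u)\ge c\min(M(u),N)-\log2\qquad\text{if }M(u)\ge1 .
\end{equation}
Let $m=\lceil\min(M(u),N)\rceil$. Let $X^{(j)}$ be the sum of the first $j$ terms of $X_w$, and $\gamma_j=\log\det(I+uX^{(j)})$. Then
\[
\gamma_j-\gamma_{j-1}=\log\Big(1+u|w_j|^2\ip{\varphi_{\omega_j}}{(I+uX^{(j-1)})^{-1}\varphi_{\omega_j}}\Big)\ge0 .
\]
Condition on $w_1,\dots,w_{j-1}$ and suppose that $\gamma_{j-1}\le m$. Then $uX^{(j-1)}$ has at most $2m$ eigenvalues above $1$. Let $E$ be spanned by the corresponding eigenvectors and by $e_1,\dots,e_m$. The inner product in the last display is at least $\frac12\mathrm{dist}(\varphi_{\omega_j},E)^2$. By Lemma \ref{lem:kernel} and $\dim E\le3m$,
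\[
\sup_\omega\mathrm{dist}(\varphi_\omega,E)^2\lesssim m^{-\kappa},\qquad\int\mathrm{dist}(\varphi_\omega,E)^2d\omega\ge\sum_{i>3m}\lambda_i\gtrsim m^{-\kappa}.
\]
So, with conditional probability at least $c$, we have both $\mathrm{dist}(\varphi_{\omega_j},E)^2\ge cm^{-\kappa}$ and $\beta|w_j|^2\ge1$. Since $u/\beta=M(u)^{1+\kappa}/N$ and $m\le\min(2M(u),N)$, on this event $\gamma_j-\gamma_{j-1}\ge cm/N$. Therefore
\[
\E\big[e^{-(\gamma_j-\gamma_{j-1})/2}\,\big|\,w_1,\dots,w_{j-1}\big]\le e^{-cm/N}\qquad\text{on }\{\gamma_{j-1}\le m\}.
\]
As $\gamma_j$ is non-decreasing, iteration gives $\E[e^{-\gamma_N/2};\gamma_N\le m]\le e^{-cm}$. The event $\{\gamma_N>m\}$ contributes at most $e^{-m/2}$. This proves \eqref{eq:Glow}.

The function $e^{-G}$ is the Laplace transform of $\frac\beta2\|\sum_ja_j\varphi_{w_j}\|^2$, so $G$ is concave. Differentiation gives $uG'(u)=\frac12\tr S_u$. If $t>1$, $M(u)\ge1$ and $t^{1/(1+\kappa)}M(u)\le N$, it follows that
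\[
\tfrac12\tr S_u\ge\frac{G(tu)-G(u)}{t-1}\ge\frac{ct^{1/(1+\kappa)}-C-\log2}{t-1}\,M(u).
\]
Fix $t$ so large that the last numerator is at least $1$, and put $c_1=t^{-1/(1+\kappa)}$.
\end{proof}

\begin{lem}[Lower bound on the free energy]\label{lem:evidence}
If $r\ge1$ and $u\le r^2s^2\le5u/4$, then
\[
F(y)\ge\tfrac12\ip y{S_uy}-\frac1\beta\Big(G(u)+\tfrac18\tr S_u\Big)-\frac{d+1}2(r^2-1)D .
\]
Moreover, for every $f_0$ and $u$, $\ \PP_{f_0}\big(\ip y{S_uy}<\frac12\tr S_u\big)\le\exp(-\tr S_u/13)$.
\end{lem}

\begin{proof}
Apply the Gibbs inequality to \eqref{eq:gauss}, taking for $Q$ the law of $rw$ with $w\sim\nu_u$. Since $X_{rw}=r^2X_w$,
\[
\beta F(y)\ge\int\Big[\frac\beta2\ip y{S_{r^2s^2,w}y}-\frac12\log\det(I+r^2s^2X_w)\Big]d\nu_u-\KL(Q\|\Pi_\beta).
\]
The quadratic form is at least $\ip y{S_{u,w}y}$. By concavity of the logarithm,
\[
\log\det(I+r^2s^2X_w)\le\log\det(I+uX_w)+\tfrac14\tr S_{u,w}.
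\]
A change of variables gives
\[
\KL(Q\|\Pi_\beta)=G(u)-\frac12\int\log\det(I+uX_w)\,d\nu_u-N(d+1)\log r+\frac{r^2-1}2\int\beta|w|^2d\nu_u .
\]
The density of $\nu_u$ is non-increasing along rays of $\R^{N(d+1)}$. Conditioning on the direction of $w$ and using Chebyshev's association inequality, we get $\int\beta|w|^2d\nu_u\le N(d+1)$. These bounds combine to give the first claim.

The operator $S_u$ is non-random and of trace class, with eigenvalues $\sigma_i\in[0,1]$. So $\ip y{S_uy}$ has the law of $\sum_i\sigma_i(b_i+\xi_i)^2$, for some numbers $b_i$ and independent standard normal $\xi_i$. Thus
\[
\E e^{-\ip y{S_uy}/4}\le\prod_i(1+\sigma_i/2)^{-1/2}\le(3/2)^{-\tr S_u/2}.
\]
Markov's inequality gives the second claim, because $\frac12\log\frac32-\frac18>\frac1{13}$.
\end{proof}

The last lemma moves the prior to the truth. It does so at an $\ell^1$ price when $D\le k^2$, and through the conditional Gaussian process when $D>k^2$. The second case is a standard random feature argument, as in \cite{B17b}.

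\begin{lem}[Decentering]\label{lem:mass}
In the setting of Theorem \ref{thm:up}, for every $f_0\in\mV$ there is a probability measure $Q$ on $\R^{N(d+2)}$ with
\[
\int\|g-g_0\|^2dQ\lesssim k,\qquad\KL(Q\|\Pi_\beta)\lesssim\beta k .
\]
\end{lem}

\begin{proof}
\textbf{Case $D\le k^2$.} Here $\tau=1/k$. By Lemma \ref{lem:approx} there is $f^*=\sum_{j\le J}c_j\varphi_{\omega_j^*}$ with
\[
J\simeq(n/k)^{\frac1{1+\kappa}},\qquad\sum_j|c_j|\le2,\qquad n\|f^*-f_0\|^2\lesssim k .
\]
Since $k\ge n^{1/(2+\kappa)}\log n$, we have $J\log n\lesssim k$, and $J\le N$ for $n$ large. Let $\theta^*$ consist of $a_j^*=\mathrm{sign}(c_j)\sqrt{k|c_j|}$ and $w_j^*=\sqrt{k|c_j|}\,\omega_j^*$, $j\le J$. These neurons realise $f^*$, and $|\theta^*|^2\le4k$.

Give the first $J$ neurons the law $Q_1=N(\theta^*,n^{-4}\beta^{-1}I)$. Its divergence from their law under $\Pi_\beta$ is at most $2\beta k+2(d+2)J\log n\lesssim\beta k$. Perturbing $\theta^*$ by a vector $\xi$ changes their contribution $g^{(1)}$ to $g$ by at most $Cs(|\theta^*|+|\xi|)|\xi|$ in norm. Since $s^2$, $k$ and $J$ are all $O(n)$, we obtain $\int\|g^{(1)}-\sqrt nf^*\|^2dQ_1\lesssim1$.

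Let $g^{(2)}$ be the contribution of the other $N-J$ neurons, and give them the law $dQ_2\propto e^{-\beta\|g^{(2)}\|^2/2}d\Pi_\beta$. Use the equality case of the Gibbs inequality, then Lemma \ref{lem:small} at width $N-J$, and then \eqref{eq:cases}. This gives
\[
\frac\beta2\int\|g^{(2)}\|^2dQ_2+\KL(Q_2\|\Pi_\beta)\lesssim M_0\le k .
\]
So $Q=Q_1\otimes Q_2$ has the required properties.

\medskip\noindent\textbf{Case $D>k^2$.} Here $s^2=n/D$ and $k^{1+\kappa}=n$. Let $Z=s^2X_w$, so that $\E Z=(d+1)nK$. For a constant $t\ge1$ put $H=(tI+\E Z)^{-1/2}$. Lemma \ref{lem:kernel} gives $\sup_\omega\|H\varphi_\omega\|^2\lesssim t^{-1/(1+\kappa)}k/n$. As $Z$ is a sum of $N$ independent operators of rank one,
\[
\E\|H(Z-\E Z)H\|_{HS}^2\le Ns^4\,\E|w_1|^4\sup_\omega\|H\varphi_\omega\|^4\lesssim t^{-\frac2{1+\kappa}}\frac{k^2}N\le t^{-\frac2{1+\kappa}}.
\]
Fix $t$ so that the left side is at most $1/16$. With probability at least $3/4$ we then have $tI+Z\succeq\frac12(tI+\E Z)$, and hence $(I+Z)^{-1}\preceq2t(I+nK)^{-1}$. By Lemma \ref{lem:kernel}, this implies $\ip{g_0}{(I+Z)^{-1}g_0}\lesssim k$. By Lemma \ref{lem:small} and Markov's inequality, also $\log\det(I+Z)\lesssim k$ with probability at least $3/4$. Formula \eqref{eq:gauss} with $z=g_0$ now yields
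\[
\int e^{-\beta\|g-g_0\|^2/2}d\Pi_\beta=\E\Big[\det(I+Z)^{-1/2}e^{-\beta\ip{g_0}{(I+Z)^{-1}g_0}/2}\Big]\ge\tfrac12e^{-C\beta k}.
\]
Take $dQ\propto e^{-\beta\|g-g_0\|^2/2}d\Pi_\beta$ and use the equality case of the Gibbs inequality.
\end{proof}

\appendix
\section{Some facts about the ReLU kernel}\label{sec:app}

Define $T:L^2(\Sd)\to L^2$ by $Tv=\int\varphi_\omega v(\omega)d\omega$, so that $K=TT^*$. For $e\in\Sd$ and $0<r\le1$, let $v_{e,r}$ be the uniform probability density on the cap $\{|\omega-e|\le r\}$. It satisfies $|v_{e,r}|_2^2\lesssim r^{-d}$. The estimates in the next lemma are essentially known \cite{B17}, and we derive them in the form needed above.

\begin{lem}\label{lem:kernel}
\textbf{i)} $\lambda_i\simeq i^{-1-\kappa}$.

\textbf{ii)} $\|\varphi_e-Tv_{e,r}\|^2\lesssim r^3$ for all $e\in\Sd$ and $0<r\le1$.

\textbf{iii)} For all $f\in\mV$, $m\ge1$ and $t\ge1$,
\[
\|P_m^\perp f\|^2\lesssim m^{-\kappa},\qquad\ip f{(I+tK)^{-1}f}\lesssim t^{-\kappa/(1+\kappa)}.
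\]
\end{lem}

\begin{proof}
The map $x\mapsto\tilde x/|\tilde x|$ is a diffeomorphism from $\R^d$ onto the open upper hemisphere. It sends Lebesgue measure on $\mO$ to a measure with bounded density.

\textbf{i)} Let $T_0v(\xi)=\int\max(\omega\cdot\xi,0)v(\omega)d\omega$ for $\xi\in\Sd$, so that $Tv(x)=|\tilde x|\,T_0v(\tilde x/|\tilde x|)$. Put $q=(d+3)/2$. By \cite[Section 4 and Appendix D]{B17}, $T_0$ multiplies spherical harmonics of degree $j$ by a number whose modulus is $\simeq(1+j)^{-q}$ if $j$ is even or $j=1$, and which is zero otherwise. So the $i$-th singular value of $T_0$, and hence that of $T$, is $\lesssim i^{-q/d}$. This is the upper bound, as $2q/d=1+\kappa$.

For the lower bound fix a closed cube in $\mO$. A smooth function $h$ supported in it defines an even function on $\Sd$, equal to $h(x)/|\tilde x|$ at $\pm\tilde x/|\tilde x|$ and to zero elsewhere. The Sobolev $H^q$-norm of this function is $\lesssim\|h\|_{H^q(\R^d)}$. Inverting $T_0$ on even functions gives $h=Tv$ with $|v|_2\lesssim\|h\|_{H^q(\R^d)}$.

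Now take $i$ disjointly supported copies of a fixed bump in the cube, rescaled to diameter $\simeq i^{-1/d}$. On their span $\|h\|_{H^q}\lesssim i^{q/d}\|h\|$. (This is clear for integer orders, and follows by interpolation in general.) Thus
\[
\|h\|^2=\int(T^*h)\,v\,d\omega\lesssim\ip h{Kh}^{1/2}\,i^{q/d}\|h\|
\]
on a space of dimension $i$. The min-max principle gives $\lambda_i\gtrsim i^{-2q/d}$.

\textbf{ii)} The mean of $\omega$ over the cap is $\alpha e$ with $1-r^2/2\le\alpha\le1$. If $|e\cdot\tilde x|>r|\tilde x|$, then $\omega\cdot\tilde x$ has constant sign on the cap. In that case $Tv_{e,r}(x)=\alpha\varphi_e(x)$, and the error is $O(r^2)$. The remaining points form a set of measure $O(r)$, on which the error is $O(r)$.

\textbf{iii)} By convexity it suffices to treat $f=\varphi_e$. By part \textbf{ii)},
\[
\|P_m^\perp\varphi_e\|^2\lesssim r^3+\lambda_mr^{-d},\qquad\ip{\varphi_e}{(I+tK)^{-1}\varphi_e}\lesssim r^3+t^{-1}r^{-d}.
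\]
Take $r=m^{-1/d}$ and $r=t^{-1/(d+3)}$, respectively.
\end{proof}

The difficult truths in Theorem \ref{thm:low} are thin ridges, obtained by subtracting from a neuron its own local average.

\begin{lem}\label{lem:spike}
For every large integer $R$ there are $f_0\in\mV$ and $\psi\in L^2$ such that
\[
\|f_0\|^2\lesssim R^{-\kappa}\simeq\|\psi\|^2,\qquad\ip\psi{f_0}\ge\tfrac14\|\psi\|^2,
\]
\[
\sup_\omega|\ip\psi{\varphi_\omega}|\le\|\psi\|^2,\qquad\ip\psi{K\psi}\lesssim R^{-1-\kappa}\|\psi\|^2 .
\]
\end{lem}

\begin{proof}
Let $e$ maximise $\|P_R^\perp\varphi_\omega\|$ over $\omega\in\Sd$, and put $\psi=P_R^\perp\varphi_e$. A maximum is at least an average, so $\|\psi\|^2\ge\sum_{i>R}\lambda_i$. With Lemma \ref{lem:kernel} this gives $\|\psi\|^2\simeq R^{-\kappa}$. The last two claims follow from $\ip\psi{\varphi_\omega}=\ip\psi{P_R^\perp\varphi_\omega}$ and from $P_R\psi=0$.

Let $r=C_1R^{-1/d}$ and $f_0=\frac12(\varphi_e-Tv_{e,r})\in\mV$. We have
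\[
|\ip\psi{Tv_{e,r}}|\le\ip\psi{K\psi}^{1/2}|v_{e,r}|_2\lesssim C_1^{-d/2}\|\psi\|^2 .
\]
Fix $C_1$ so that the left side is at most $\|\psi\|^2/2$. As $\ip\psi{\varphi_e}=\|\psi\|^2$, we get $\ip\psi{f_0}\ge\|\psi\|^2/4$. Finally $\|f_0\|^2\lesssim r^3\lesssim R^{-\kappa}$.
\end{proof}

\begin{lem}\label{lem:approx}
For $f\in\mV$ and $J\ge6$ there is $f^*=\sum_{j\le J}c_j\varphi_{\omega_j}$, with $\omega_j\in\Sd$ and $\sum_j|c_j|\le2$, such that $\|f-f^*\|^2\lesssim J^{-1-\kappa}$.
\end{lem}

\begin{proof}
We use Theorem 1 of Siegel \cite{S25}, which completes work of Bourgain, Lindenstrauss and Matou\v sek. It states that for each probability measure $\pi$ on $\Sd$ and each $m\ge1$, there is a probability measure $\pi'$ with at most $m$ atoms such that
\[
\sup_{\xi\in\Sd}\Big|\int|\omega\cdot\xi|\,d(\pi-\pi')(\omega)\Big|\le C(d)\,m^{-\frac12-\frac3{2d}}.
\]
If $\mu$ represents $f$, then $f(x)=\frac12\int|\omega\cdot\tilde x|\,d\mu(\omega)+\frac12b\cdot\tilde x$, where $b=\int\omega\,d\mu$ has norm at most $1$. Apply the theorem, with $m=\lfloor(J-2)/4\rfloor$, to the normalised positive and negative parts of $\mu$. Then write $|\omega\cdot\tilde x|=\varphi_\omega+\varphi_{-\omega}$ and $b\cdot\tilde x=\varphi_b-\varphi_{-b}$.
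\end{proof}

\end{document}
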